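# Rigorous bounds and heavy quark limit of the Fermi motion parameter $p_F$ in the relativistic quark model

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The Fermi motion parameter of the ACCMM model has been estimated as $p_F=0.54$ GeV from a Gaussian trial function in the relativistic quark model. We study the exact ground state of the same Hamiltonian. For the same input parameters we prove $0.59<p_F<0.64$ GeV, which excludes the Gaussian value, and we locate the eigenvalue between 5.495 and 5.497 GeV. We also derive the behavior at large heavy quark mass $M$ for every Coulomb coupling $0<\alpha<2/\pi$. The expansion in integer powers of $1/M$ fails. With $\alpha=\nu\cot(\pi\nu/2)$, the meson mass contains a term $M^{-2\nu}$, whose universal coefficient we obtain in closed form. The parameter $p_F$ has a finite limit only for $\alpha<1/2$, and at the usual value $\alpha=0.47$ it approaches this limit as slowly as $M^{-0.099}$.

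---

Inclusive semileptonic $B$ decays are one of the main sources of information on $|V_{cb}|$ and $|V_{ub}|$, and their spectra depend on the motion of the $b$ quark inside the meson. The ACCMM model [1] describes this motion by a momentum distribution proportional to $e^{-p^2/p_F^2}$, whose second moment is
$$\langle p^2\rangle=\tfrac32\,p_F^2 .\tag{1}$$
Eq. (1) connects $p_F$ with the kinetic energy of the heavy quark [2]. We use it to define $p_F$ when the wave function is not Gaussian.

Hwang, Kim and Namgung [3] proposed to calculate $p_F$ from the Hamiltonian
$$H=M+\frac{p^2}{2M}+\sqrt{p^2+m^2}-\frac{\alpha}{r}+Kr ,\tag{2}$$
where $\alpha=\frac43\alpha_s$. Their main parameter set is
$$M=4.75\ {\rm GeV},\quad m=0.15\ {\rm GeV},\quad \alpha=0.47,\quad K=0.19\ {\rm GeV}^2 .\tag{3}$$
A Gaussian trial function gave $p_F=0.54$ GeV and a mass of 5.54 GeV before the hyperfine correction. In [2] they expanded the Gaussian solution in integer powers of $1/M$ and matched it to the heavy quark effective theory.

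Related models have since been solved numerically. With the Richardson potential, De Fazio [4] found $\langle p^2\rangle=0.46$ GeV$^2$, and 0.66 GeV$^2$ after a linear extrapolation in $1/M$. Li et al. [5] found 0.455 GeV$^2$ from the full Salpeter equation. These values come without proved error bounds, and the rigorous bounds of Hall, Lucha and Schöberl [6] concern the energy. For a static source it is known that the Coulomb term makes the wave function singular at the origin, and that $\alpha=1/2$ and $\alpha=2/\pi$ are the thresholds for essential self-adjointness and for stability [7,8,9]. To our knowledge, the way in which the solution of (2) approaches this singular limit has not been determined.

We are going to remove the Gaussian assumption. We first bound $p_F$ from both sides for the parameters (3), and then derive its dependence on $M$ as $M\to\infty$.

Put $t=1/2M$, $\omega=\sqrt{p^2+m^2}$ and $h_t=H-M$. We use Kato's inequality [7] and its Fourier transform,
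$$\frac1r\le\frac\pi2\,p,\qquad \frac1p\le\frac\pi2\,r .\tag{4}$$
Let $\mathcal D$ be the space with norm $\|v\|_{\mathcal D}^2=\langle v,(1+p+r)v\rangle$, which is compactly embedded in $L^2$. For $\alpha<2/\pi$, the operator $h_0$ is defined by a closed quadratic form on $\mathcal D$. For $t>0$ we also require $\langle p^2\rangle<\infty$. The spectrum is discrete, and we call the lowest eigenvalue $E_t$.

In momentum space, $\langle r\rangle$ and $\langle 1/r\rangle$ are positive multiples of
$$\iint\frac{|\chi({\bf p})-\chi({\bf p}')|^2}{|{\bf p}-{\bf p}'|^4}\qquad\text{and}\qquad\iint\frac{\chi^*({\bf p})\chi({\bf p}')}{|{\bf p}-{\bf p}'|^2}.$$
Replacing $\chi$ by $|\chi|$ therefore lowers the energy unless $\chi$ has constant phase. So the ground state is unique, non-negative and spherically symmetric. We represent $S$-wave states by $u(p)=\sqrt{4\pi}\,p\,\chi(p)$, for which
$$\Big(\frac1r\,u\Big)(p)=\frac1\pi\int_0^\infty\ln\Big|\frac{p+p'}{p-p'}\Big|\,u(p')\,dp' .\tag{5}$$

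Let us first take the parameters (3), in GeV units. We expand around $e^{-\lambda r}$ with $\lambda=0.75$, using Fock's variables [10]:
$$x=\frac p\lambda=\tan\frac\theta2,\qquad w=1+\cos\theta=\frac2{1+x^2},\qquad d\mu=\frac2\pi\sin^2\theta\,d\theta ,$$
$$u=\sqrt{\frac{32}{\pi\lambda}}\,\frac{x\,f}{(1+x^2)^2},\qquad f=\sum_{n\ge0}f_nU_n,\qquad U_n=\frac{\sin(n+1)\theta}{\sin\theta}.\tag{6}$$
The $U_n$ are orthonormal for $d\mu$, and $(wf)_n=f_n+\frac12(f_{n-1}+f_{n+1})$ with $f_{-1}=0$. Fock's solution of the Coulomb problem states that $1/r$ maps $U_n$ to $\lambda U_n/[(n+1)w]$. The physical norm and the second moment are given by
$$\|f\|^2=\int wf^2d\mu,\qquad \langle f,(p^2-\lambda^2)f\rangle=-2\lambda^2\sum_{n\ge0}f_nf_{n+1}.\tag{7}$$

Let $e$ be the expectation value of $h_t$ for $f=1$, and let $g=\sqrt{x^2+0.04}\,/(1+x^2)$. The quadratic form of $h_t-e$ is
$$Q[f]=\sum_{n\ge0}\Big(2t\lambda^2-\frac{\alpha\lambda}{n+1}\Big)f_n^2+2\lambda\!\int\! gf^2d\mu+\frac K\lambda\sum_{n\ge0}(n+1)(wf)_n^2-(e+t\lambda^2)\|f\|^2 .\tag{8}$$
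Its matrix elements $Q_{jn}$ are elementary, and $e=0.746884$ (see Appendix).

We need a lower bound for $Q$ on functions $\xi=\sum_{n\ge1}f_nU_n$. For these,
$$\sum_n(n+1)(w\xi)_n^2\ \ge\ 3\int w^2\xi^2d\mu-\tfrac12f_1^2-(f_1+\tfrac12f_2)^2 .$$
Moreover $x+w-2=x(1-x)^2/(1+x^2)\ge0$, so that
$$2\lambda g+3(K/\lambda)w^2\ge0.75\,w(x+w)\ge1.5\,w .$$
It follows that $Q[\xi]\ge P[\xi]$, where $P$ is the tridiagonal form
$$P[\xi]=\sum_{n\ge1}\Big[\Big(2t\lambda^2-\frac{\alpha\lambda}{n+1}\Big)f_n^2+(1.5-e-t\lambda^2)(f_n^2+f_nf_{n+1})\Big]-\frac K\lambda\Big(\frac32f_1^2+f_1f_2+\frac14f_2^2\Big).\tag{9}$$

We now estimate the exact solution from residuals, in the spirit of the Temple–Kato bounds and of adjoint error estimates. For $n\ge1$ put
$$R_n=Q_{0n},\qquad S_n=3Q_{1n}-0.9\,Q_{2n}-\delta_{1n}.$$
Write $(R,S)=R\cdot P^{-1}S$ and $Y=\sum_{n\ge1}f_nf_{n+1}$. In the Appendix we show that $P$ is positive definite and that
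$$(R,R)<0.00164,\qquad (S,S)<0.55^2,\qquad |(R,S)+0.0119|<0.0025,\tag{10}$$
$$-P[\xi]/0.06\le Y\le P[\xi]/0.9 .\tag{11}$$

The exact ground state is non-negative, so $f_0>0$ and we may normalize it as $f=1+\xi$. Put
$$\epsilon=e-E_t\ge0,\qquad N=\|f\|^2=1+f_1+\|\xi\|^2 .$$
Since $\|\xi\|^2\ge f_1^2/2$, we have $N\ge1/2$. We test the eigenvalue equation with $f$, with $\xi$, and with $\eta=3U_1-0.9U_2$, whose norm is below 2.67. This gives
$$2R\cdot\xi+Q[\xi]=-\epsilon N,\tag{12}$$
$$R\cdot\xi+Q[\xi]=-\epsilon\,(\tfrac12f_1+\|\xi\|^2),\tag{13}$$
$$f_1=(0.9R_2-3R_1)-S\cdot\xi-\epsilon\langle\eta,f\rangle,\qquad 0.9R_2-3R_1=0.01208 .\tag{14}$$

From (12) and the Schwarz inequality, $\epsilon N\le(R,R)$ and $P[\xi]\le4(R,R)<0.081^2$. Then (14) gives
$$|f_1|<0.0121+0.0446+0.0062<0.063 .$$
Hence $N>0.937$, and
$$\epsilon<0.00176,\qquad \epsilon\,|\langle\eta,f\rangle|<0.0046 .\tag{15}$$
Next we complete the square in (13):
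$$P[\xi+\tfrac12P^{-1}R]\le\tfrac14(R,R)+\tfrac12\epsilon|f_1|<0.0216^2 .$$
Thus $P[\xi]<0.00176$ and $|S\cdot\xi+\frac12(R,S)|<0.0119$. Inserting these bounds in (14) and (11), we get
$$-0.012<f_1<0.024,\qquad -0.0294<Y<0.002,\qquad N>0.988 .$$

By (7), $\langle p^2\rangle=\lambda^2[1-2(f_1+Y)/N]$, which lies between 0.53 and 0.61 GeV$^2$. Together with (15), this proves that the exact ground state of (2), (3) satisfies
$$\boxed{\,0.59\ {\rm GeV}<p_F<0.64\ {\rm GeV},\qquad 5.495\ {\rm GeV}<M+E_t<5.497\ {\rm GeV}\,}\tag{16}$$
The Gaussian calculation gives $\langle p^2\rangle=0.44$ GeV$^2$. The true kinetic energy is at least 20% larger, although the two masses differ by less than 1%.

Now let us consider the dependence on $M$, for arbitrary fixed $m\ge0$, $K>0$ and $0<\alpha<2/\pi$. From (5),
$$\Big(p-\frac\alpha r\Big)p^{s-1}=Z(s)\,p^{s},\qquad Z(s)=1-\alpha\,\frac{\tan(\pi s/2)}{s},\qquad |{\rm Re}\,s|<1 .\tag{17}$$
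The expansion $\tan(\pi s/2)/s=(4/\pi)\sum_{n=1,3,\dots}(n^2-s^2)^{-1}$ shows that $Z$ is real only for real $s^2$, and that it decreases with $s^2$. Its only zeros in the strip are therefore the simple zeros $\pm\nu$, where
$$\alpha=\nu\cot\frac{\pi\nu}2,\qquad 0<\nu<1 .\tag{18}$$
Note that $\nu>1/2$ exactly when $\alpha<1/2$.

The normalized static ground state $u_0$ falls off as $p^{-1-\nu}$, which is the momentum space form of the known singularity [8,9]. We prove the following precise version in the Appendix. There is a constant $A>0$ such that
$$\int_0^\infty p^{1+2\sigma}\,|u_0(p)-Ap^{-1-\nu}|^2dp<\infty\qquad\text{for all }\nu<\sigma<1 .\tag{19}$$

The recoil term $tp^2$ changes this tail at $p\sim1/t$, where it cannot be treated as a perturbation. To isolate that region, choose a smooth function $j$ with $0\le j\le1$, $j=0$ on $[0,1]$ and $j=1$ on $[2,\infty)$. With $k=tp$, put
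$$a_t=(1-j(tp))\,u_0,\qquad b_t=j(tp)\,u_0,\qquad a=(1-j(k))\,k^{-1-\nu},\qquad b=j(k)\,k^{-1-\nu}.$$
Let $\ell$ be the quadratic form of $p-\alpha/r$. By (4) it is bounded above and below by positive multiples of the form of $p$. In the Appendix we prove, by matching upper and lower bounds, that
$$E_t-E_0=t\|pa_t\|^2+t^{2\nu}\big(A^2J+o(1)\big),\tag{20}$$
$$J=\min_y\Big\{\ell[b-y]+2\langle k^2a,y\rangle+\|ky\|^2\Big\}.\tag{21}$$
The minimum is over functions with $\int(k+k^2)y^2dk<\infty$.

The first term of (20) follows from (19) and the Schwarz inequality:
$$\|pa_t\|^2=\begin{cases}\|pu_0\|^2+A^2t^{2\nu-1}\Big[\int_0^\infty(k^2a^2-k^{-2\nu})\,dk+o(1)\Big],&\nu>\frac12,\\[4pt] A^2\ln(1/t)+{\rm const}+o(1),&\nu=\frac12,\\[4pt] A^2t^{2\nu-1}\Big[\int_0^\infty k^2a^2\,dk+o(1)\Big],&\nu<\frac12 .\end{cases}\tag{22}$$
In the last case one takes $\sigma<1/2$.

The problem (21) can be solved exactly. It is strictly convex, and $k-\alpha/r$ annihilates $a+b$. Its minimizer is therefore characterized by the equation
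$$\Big(k^2+k-\frac\alpha r\Big)\Omega=0,\qquad \Omega=a+y .\tag{23}$$
A Mellin transform turns (23) into a first order difference equation, which we solve by the standard Cauchy integral method. Related Mellin constructions for the operator without the recoil term appear in [9,11].

For $0<{\rm Re}\,s<1$ define
$$\ln X(s)=-\frac12\int_{-\infty}^{\infty}\Big[\cot\pi(s-i\tau)-\cot\pi(\tfrac12-i\tau)\Big]\ln Z(i\tau)\,d\tau .\tag{24}$$
In the strip $|{\rm Re}\,s|<\nu$ we have $|1-Z|<1$, so $\ln Z$ is holomorphic there, and it is $O(1/|s|)$. Moving the contour continues $X$ to $-\nu<{\rm Re}\,s<1+\nu$. The pole of the cotangent then gives
$$X(s+1)=Z(s)X(s).$$
This relation continues $X$ holomorphically up to ${\rm Re}\,s<2$, with a zero at $1+\nu$. The bracket in (24) is bounded away from its poles and decays exponentially for $|\tau|>|{\rm Im}\,s|$. Hence $X$ grows at most like a power of $|{\rm Im}\,s|$.

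Now put
$$G(s)=\frac{\pi}{\sin\pi(s-\nu)}\,\frac{X(s)}{X(\nu)},\qquad \Omega(k)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}G(s)\,k^{-s-1}ds,\qquad \nu<c<1 .\tag{25}$$
The function $G$ decays exponentially in ${\rm Im}\,s$. In the strip $-\min(\nu,1-\nu)<{\rm Re}\,s<2$ its only pole is at $\nu$, with residue 1. It obeys $G(s+1)+Z(s)G(s)=0$, so $\Omega$ solves (23) by (17).

Shifting the contour gives, for small $\delta>0$,
$$\Omega=k^{-1-\nu}+O(k^{-1+\delta})\quad(k\to0),\qquad \Omega=O(k^{-3+\delta})\quad(k\to\infty).$$
Therefore $y=\Omega-a$ is admissible in (21), and it is the minimizer.

Eq. (23) gives $\ell[b-y]=\langle b-y,k^2\Omega\rangle$, and hence $J=\langle b,k^2\Omega\rangle+\langle y,k^2a\rangle$. Let $D$ be the sum of $J$ and the integral in (22). Then
$$D=\int_0^\infty k^{1-\nu}\,\Omega\,dk\quad(\nu<\tfrac12),\qquad D=\int_0^\infty k^{1-\nu}(\Omega-k^{-1-\nu})\,dk\quad(\nu>\tfrac12).$$
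By Mellin inversion both integrals equal $G(1-\nu)$, so the cutoff $j$ drops out. Symmetrizing (24) in $\tau$, we obtain
$$\boxed{\,D(\nu)=\frac{\pi}{\sin2\pi\nu}\exp\left\{2\sin2\pi\nu\int_0^\infty\frac{\ln\big[1-\alpha\,\tau^{-1}\tanh(\pi\tau/2)\big]}{\cosh2\pi\tau-\cos2\pi\nu}\,d\tau\right\}}\tag{26}$$

Finally we collect (20), (22) and (26). Write $\bar\Lambda=E_0$, and $\mu_\pi^2=\|pu_0\|^2$ when $\alpha<1/2$. As $M\to\infty$, the meson mass $m_B=M+E_t$ satisfies
$$m_B-M-\bar\Lambda=\begin{cases}\dfrac{\mu_\pi^2}{2M}+\dfrac{A^2D(\nu)+o(1)}{(2M)^{2\nu}},&0<\alpha<\frac12,\\[10pt] \dfrac{A^2\ln M+{\rm const}+o(1)}{2M},&\alpha=\frac12,\\[10pt] \dfrac{A^2D(\nu)+o(1)}{(2M)^{2\nu}},&\frac12<\alpha<\frac2\pi .\end{cases}\tag{27}$$

To pass to $p_F$, we use the variational inequality $E_{t'}\le E_t+(t'-t)\langle p^2\rangle_t$ at $t'=(1\pm\delta)t$. Letting first $t\to0$ and then $\delta\to0$, we get
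$$\boxed{\ \tfrac32\,p_F^2=\begin{cases}\mu_\pi^2-\big[2\nu A^2|D(\nu)|+o(1)\big](2M)^{1-2\nu},&0<\alpha<\frac12,\\[4pt] A^2\ln M+O(1),&\alpha=\frac12,\\[4pt] \big[2\nu A^2D(\nu)+o(1)\big](2M)^{1-2\nu},&\frac12<\alpha<\frac2\pi .\end{cases}}\tag{28}$$
The light quark mass and the string tension enter the anomalous term only through the static amplitude $A$. Neither $A$ nor $D$ vanishes, so this term is always present. In the mass it always dominates the order $1/M^2$.

For $\alpha=0.47$, eq. (18) gives $\nu=0.5496$, and $p_F$ approaches its limit from below as $M^{-0.099}$. Asymptotically, $M$ must grow by a factor of about $10^3$ to halve the remaining difference. For the second coupling used in [3], $\alpha=0.32$, we find $\nu=0.740$ and the rate is $M^{-0.48}$. For $1/2\le\alpha<2/\pi$, that is, from $\alpha_s=3/8$ on, $p_F$ diverges although $\bar\Lambda$ remains finite. The power series in $1/M$ found in [2] is thus a property of the Gaussian trial function and does not hold for the Hamiltonian (2).

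These results concern the model (2), and they are not a new determination of the scheme dependent QCD parameter $\mu_\pi^2$. The exponents rely on a fixed Coulomb coupling, so they do not carry over to the running couplings used in [4,5]. The coefficient (26) comes from momenta of order $M$ and is specific to the recoil term $p^2/2M$.

In summary, the exact ground state of the relativistic quark model with the parameters (3) has $0.59<p_F<0.64$ GeV. This is above the Gaussian estimate and about twice the value 0.3 GeV once used in experimental analyses. For all $0<\alpha<2/\pi$, the dependence on a large heavy quark mass is given by (26)–(28), and $p_F$ has a finite heavy quark limit if and only if $\alpha<1/2$.

## Appendix

*The constants in (10) and (11).* Put $g_n=\frac1\pi\int_0^\pi g\cos n\theta\,d\theta$, so that
$$\int gU_jU_n\,d\mu=g_{|j-n|}-g_{j+n+2}.$$
With $W={\rm arccosh}(5)/\sqrt{0.96}=2.33970328$, elementary integration gives
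$$g_0=\frac{W+25}{25\pi},\qquad g_1=\frac{49W-25}{1200\pi},\qquad g_2=\frac{25(W-9)}{576\pi}.\tag{A-1}$$
We have $4g^2=0.56+0.08\cos\theta-0.48\cos2\theta$. Taking Fourier coefficients in the identity $2g^2g'=(g^2)'g$, with $g_{-n}=g_n$, we find
$$6(n+3)g_{n+2}=14ng_n+(n-\tfrac32)g_{n-1}+(n+\tfrac32)g_{n+1}-6(n-3)g_{n-2}.\tag{A-2}$$
The values of $g_0,\dots,g_{12}$ are then
$$\begin{gathered}0.34809991,\ \ 0.02377920,\ \ -0.09201555,\ \ 0.00892376,\ \ -0.01482377,\\ 0.00472410,\ \ -0.00547014,\ \ 0.00283673,\ \ -0.00278019,\\ 0.00184839,\ \ -0.00168604,\ \ 0.00128084,\ \ -0.00113893 .\end{gathered}$$

Let $d_n=g_n-g_{n+2}$. Then
$$e=t\lambda^2+2\lambda d_0-\alpha\lambda+\frac{3K}{2\lambda}=0.7468837 .$$
Parseval's relation $\sum d_n^2=\int g^2d\mu=1/5$ controls all the remaining coefficients:
$$\sum_{n\ge7}d_n^2<0.0018^2,\qquad \sum_{n\ge9}d_n^2<0.00102^2 .\tag{A-3}$$

The form $\sum(n+1)(wf)_n^2$ has entries $\frac32(n+1)$, $n+\frac32$ and $\frac14(n+2)$ at the positions $(n,n)$, $(n,n+1)$ and $(n,n+2)$. This completes the matrix $Q$. The matrix of $P$ is
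$$P_{11}=0.256077,\qquad P_{22}=0.631493,\qquad P_{nn}=0.812327-\frac{0.3525}{n+1}\quad(n\ge3),$$
$$P_{12}=0.220286,\qquad P_{n,n+1}=0.346953\quad(n\ge2).$$
We write $P[\xi]=\sum c_n(f_n+l_nf_{n+1})^2$, where
$$c_1=P_{11},\qquad l_n=P_{n,n+1}/c_n,\qquad c_{n+1}=P_{n+1,n+1}-l_nP_{n,n+1}.$$
Define $R'_1=R_1$ and $R'_{n+1}=R_{n+1}-l_nR'_n$, and define $S'$ in the same way. Then $(R,S)=\sum R'_nS'_n/c_n$. The first eight steps give:

| $n$ | $c_n$ | $l_n$ | $R_n$ | $R'_n$ | $S_n$ | $S'_n$ |
|---|---|---|---|---|---|---|
| 1 | 0.25608 | 0.86023 | −0.000764 | −0.000764 | 0.08840 | 0.08840 |
| 2 | 0.44200 | 0.78497 | 0.010879 | 0.011536 | −0.00206 | −0.07811 |
| 3 | 0.45185 | 0.76784 | 0.006299 | −0.002756 | −0.28298 | −0.22167 |
| 4 | 0.47542 | 0.72978 | −0.014030 | −0.011914 | −0.08014 | 0.09007 |
| 5 | 0.50038 | 0.69338 | 0.002831 | 0.011526 | −0.06375 | −0.12948 |
| 6 | 0.52140 | 0.66543 | −0.004035 | −0.012027 | 0.03068 | 0.12046 |
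| 7 | 0.53739 | 0.64562 | 0.001483 | 0.009486 | −0.02168 | −0.10183 |
| 8 | 0.54916 | 0.63179 | −0.001641 | −0.007765 | 0.01285 | 0.07859 |

These terms contribute $0.001439$ to $(R,R)$, $0.2620$ to $(S,S)$ and $-0.01188$ to $(R,S)$.

Since $P_{nn}$ increases, induction gives $c_n>0.557$ for $n\ge9$ and $l_n<l=0.632$ for $n\ge8$. In particular $P$ is positive definite. For $n\ge9$,
$$R_n=1.5\,d_n,\qquad S_n=4.5\,(d_{n-1}+d_{n+1})-1.35\,(d_{n-2}+d_n+d_{n+2}).$$
By (A-3), these tails have $\ell^2$ norms below $0.00153$ and $0.0235$. The recursion and Young's inequality give
$$\|R'\|_{n\ge9}\le\frac{l\,|R'_8|}{\sqrt{1-l^2}}+\frac{\|R\|_{n\ge9}}{1-l}<0.0105,$$
and likewise $\|S'\|_{n\ge9}<0.128$. The tails of the three sums are therefore at most $0.000198$, $0.0295$ and $0.00242$ in absolute value. This proves (10).

The matrix of $P-0.9Y$ is diagonally dominant, hence positive. The first nine pivots of $P+0.06Y$ are
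$$0.256,\ 0.387,\ 0.357,\ 0.344,\ 0.340,\ 0.344,\ 0.355,\ 0.373,\ 0.397 .$$
Beyond this point the off-diagonal entries are below $0.377$ and the diagonal entries exceed $0.754$, so all later pivots exceed $0.377$. This proves (11).

*Proof of (19).* Let $\psi_0$ be the static ground state in coordinate space, and let $q$ be the form of $h_0-E_0$. Below, $c$ and $C$ denote positive constants. By Theorem 7.12 of [12],
$$\langle\psi,(\omega-m)\psi\rangle=\frac12\iint\kappa({\bf x}-{\bf y})\,|\psi({\bf x})-\psi({\bf y})|^2,\qquad 0<\kappa({\bf x})\le\frac1{\pi^2|{\bf x}|^{4}} .$$
Let $\zeta$ be real and bounded, with Lipschitz constant at most 1 and $\zeta(0)=0$. The eigenvalue equation and (4) give
$$q[\zeta\psi_0]=\frac12\iint\kappa\,\big(\zeta({\bf x})-\zeta({\bf y})\big)^2\psi_0({\bf x})\psi_0({\bf y})\le\big\langle|\psi_0|,p^{-1}|\psi_0|\big\rangle\le\frac\pi2\langle\psi_0,r\psi_0\rangle .$$
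Since $|\zeta|\le r$ and the potential grows linearly, we also have $q[\zeta\psi_0]\ge c\|\zeta\psi_0\|^2_{\mathcal D}-C$, uniformly in $\zeta$. Applying this to truncations of $r$ and $x_i$, we conclude that
$$r\psi_0\in\mathcal D,\qquad x_i\psi_0\in\mathcal D .\tag{A-4}$$

Write the eigenvalue equation as
$$(p-\alpha/r)\,u_0=F,\qquad F=(E_0+p-\omega-Kr)\,u_0 .$$
By (A-4) and (4), $\int(p+p^{-1})F^2dp<\infty$. Hence $\hat F(s)=\int Fp^{s-1}dp$ is holomorphic for $0<{\rm Re}\,s<1$, with uniformly bounded $L^2$ norms on vertical lines. On ${\rm Re}\,s=0$, eq. (17) gives, in the $L^2$ sense,
$$Z(s)\int_0^\infty u_0\,p^s\,dp=\hat F(s).\tag{A-5}$$
We invert the transform and move the contour to ${\rm Re}\,s=\sigma$. Only the pole at $\nu$ is crossed, and $Z\to1$ at infinity. Plancherel's theorem gives (19) with $A=-\hat F(\nu)/Z'(\nu)$.

Suppose that $A=0$. Then the integral in (A-5) converges for all real $0<s<1$, and (A-5) holds there. Since $u_0\ge0$, the integral is bounded below by a positive constant. The modulus of the left side is thus at least $c/(1-s)$ as $s\to1$. But the Schwarz inequality gives $|\hat F(s)|\le C(1-s)^{-1/2}$, a contradiction. So $A\ne0$, and $A>0$ because $u_0\ge0$.

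*Proof of (20).* Put $\Delta=E_t-E_0\ge0$. For any $u=a_t+y$, let $v=u_0-u=b_t-y$. Since $h_0-E_0$ annihilates $u_0$,
$$\langle u,(h_t-E_0)u\rangle=t\|pa_t\|^2+q[v]+2t\langle p^2a_t,y\rangle+t\|py\|^2 .\tag{A-6}$$
Under the rescaling $\tilde u(k)=t^{-1-\nu}u(k/t)$, the forms $\ell$ and $tp^2$ become $t^{2\nu}\ell$ and $t^{2\nu}k^2$. By (19),
$$\|k^{1/2+\sigma}(\tilde u_0-Ak^{-1-\nu})\|=O(t^{\sigma-\nu}).$$
It follows that $k^{1/2}\tilde b_t\to Ak^{1/2}b$ and $k^{3/2}\tilde a_t\to Ak^{3/2}a$ in $L^2$. The minimum (21) is continuous in these norms. If $q$ is replaced by $\ell$, the minimum of the last three terms of (A-6) is therefore $t^{2\nu}(A^2J+o(1))$. It remains to justify this replacement and to control the normalization.

For the upper bound, fix a smooth $\tilde y$, with compact support in $(0,\infty)$, which nearly attains the limiting minimum. Then $v$ is supported in $p\ge c/t$, so that $\|v\|^2$ and $\langle u_0,v\rangle$ are $O(t^{2\nu+1})$. The norm $\|rv\|$ is that of the momentum space gradient of $v$, and it is $O(t^{1/2})$ by (A-4). Hence $\|u\|^2=1+O(t^{2\nu+1})$ and
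$$q[v]-\ell[v]\le(m+|E_0|)\|v\|^2+K\|v\|\,\|rv\|=O(t^{\nu+1})=o(t^{2\nu}).$$
The variational principle gives "$\le$" in (20). With (22), it also gives $\Delta=o(t^\nu)$.

For the lower bound, take for $u$ the exact ground state, normalized by $\langle u,u_0\rangle=1$. This is possible once $\Delta$ is below the spectral gap of $h_0$. Then $v\perp u_0$, so $q[v]\ge c\|v\|^2_{\mathcal D}$, and the left side of (A-6) equals $\Delta(1+\|v\|^2)$. The cross term satisfies
$$t\,|\langle p^2a_t,y\rangle|\le t\,\|p^{3/2}a_t\|\,\|p^{1/2}y\|\le Ct^\nu\big(\|v\|_{\mathcal D}+t^\nu\big).$$
Comparing (A-6) with the upper bound, we find $\|v\|_{\mathcal D}=O(t^\nu)$.

For any smooth $\varphi$ of compact support in momentum space, the eigenvalue equation gives
$$q(v,\varphi)=t\langle u,p^2\varphi\rangle-\Delta\langle u,\varphi\rangle=o(t^\nu).$$
Every weak limit of $t^{-\nu}v$ in $\mathcal D$ is thus a multiple of $u_0$. It is also orthogonal to $u_0$, so it vanishes. The compact embedding of $\mathcal D$ in $L^2$ then yields $\|v\|=o(t^\nu)$. Since $\omega\ge p$ and $Kr\ge0$,
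$$q[v]\ge\ell[v]-|E_0|\,\|v\|^2=\ell[v]-o(t^{2\nu}).$$
Inserting this in (A-6) gives "$\ge$" in (20), and the proof is complete.
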